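\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\lra{\longrightarrow}
\def\m{\mathfrak{m}}
\def\k{\Bbbk}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}

\title[Invertible modules and products of homotopy classes]
{Invertible modules for commutative $\mathbb{S}$-algebras
and products of homotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baker and Richter that compares the
Picard group of a commutative $\mathbb{S}$-algebra $R$ with that of its
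coefficient ring. It covers all connective $R$, all $R$ with even regular
coefficients, and their case of global dimension at most~$2$. The proof rests
on the remark that an invertible module has invertible coefficients as soon as
$1$ is a sum of products of homotopy classes of the module and of its inverse.
In the regular case we find such classes using one Koszul object and Nakayama's
Lemma, with no completion, no tower of quotients and no associative
multiplication on the residue field.
\end{abstract}
\maketitle

\section*{Introduction}

The invertible objects of a symmetric monoidal category form, up to
isomorphism, its \emph{Picard group}. A commutative $\mathbb{S}$-algebra $R$ in
the sense of~\cite{EKMM} provides two such groups: $\Pic(R)$, from the derived
category of $R$-modules, and $\Pic(R_*)$, from the graded modules over
$R_*=\pi_*R$. The second embeds in the first, and one wants to know when they
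agree.

Building on work of Hopkins, Mahowald and Sadofsky~\cite{HMS}, Baker and
Richter~\cite{BR} proved that they do for three classes of $\mathbb{S}$-algebras.
We reprove their results in the following generality:
\begin{itemize}
\item
$R$ is connective;
\item
$R_*$ is locally coherent of global dimension at most~$2$, and $R$ has
multiplicative residue fields;
\item
$R_*$ is locally Noetherian, regular and concentrated in even degrees.
\end{itemize}
These are Theorems~\ref{thm:conn}, \ref{thm:dim2} and~\ref{thm:reg}. Together
they give Theorem~\ref{thm:main}, which contains \cite[Theorem~9.1]{BR}.

In~\cite{BR} the connective case is treated with minimal resolutions, under
finiteness conditions on $R_*$. The regular case is treated for complete
$2$-periodic rings, by computing the homotopy of an invertible module modulo
every ideal $(x_1^{i_1},\ldots,x_n^{i_n})$ and passing to the limit. The extra
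hypotheses are known to be unnecessary. For connective rings see Antieau and
Gepner~\cite[Theorem~7.9]{AG} and Mathew and
Stojanoska~\cite[Theorem~2.4.4]{MS}. For regular rings see
\cite[Theorem~2.4.6]{MS} and Hill and Meier~\cite[\S6]{HM}, who also allow
$E_2$-rings; both pass to completions. So what we offer is the proof, and not
the generality.

Let $U$ be invertible with inverse $V$. By Lemma~\ref{lem:criterion}, we only
have to show that the product map $U_*\otimes V_*\to R_*$ is \emph{onto}. In
the connective case the lowest homotopy groups give this at once. In the
regular case it suffices to lift one class for $U$ and one for $V$ from the
residue field, which a parity argument does. Neither case requires computing
$U_*$.

The ingredients have precedents. The use of lowest homotopy groups is due to
Fausk~\cite{Fausk} and recurs in \cite[Proposition~6.6]{BR} and
\cite[Theorem~7.9]{AG}. Our connective proof is a slightly shortened form of
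the last of these, and \cite[Lemma~7.8]{AG} is a one-term forerunner of
Lemma~\ref{lem:criterion}. The residue field method goes back to~\cite{HMS}.
The splitting in Lemma~\ref{lem:split} and the construction in
Lemma~\ref{lem:koszul} are found in Dell'Ambrogio and Stanley~\cite[\S3]{DS};
see also~\cite[Chapter~V]{EKMM}. The parity argument is the one familiar from
Hovey and Strickland~\cite[Proposition~8.4]{HS}, and Section~\ref{sec:dim2}
abbreviates the argument of~\cite[\S7]{BR}. The main saving is in the regular
case, where these pieces replace the whole passage through the completion.
Beyond the foundations recalled in Section~\ref{sec:pic} and elementary
commutative algebra, everything we use is proved below.

\section{The Picard group and the product map}\label{sec:pic}

Let $R$ be a commutative $\mathbb{S}$-algebra. We work in the derived category
$\mathscr{D}_R$, and write $X_*=\pi_*X$, $\wedge=\wedge_R$ and
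$\otimes=\otimes_{R_*}$. Modules, ideals, coherence and global dimension are
meant in the graded sense, and elements are homogeneous. We call $R$
\emph{local} if $R_*$ has a unique maximal ideal. Then Nakayama's Lemma holds,
and finitely generated projective $R_*$-modules are free.

We use the following foundational facts; see~\cite[Chapters III--V, VIII]{EKMM}.
\begin{itemize}
\item
$\mathscr{D}_R$ is a tensor triangulated category with wedges, and its unit
$R$ is a compact generator. Idempotents split. The compact objects are the
retracts of finite cell modules; we call them \emph{finite}.
\item
For a maximal ideal $\m\subset R_*$ there is a local commutative $R$-algebra
$R_\m$. The functor $X\mapsto X_\m=R_\m\wedge X$ to $\mathscr{D}_{R_\m}$ is
symmetric monoidal, and $(X_\m)_*=(X_*)_\m$.
\item
There is a strongly convergent K\"unneth spectral sequence of $R_*$-modules
\begin{equation}\label{eqn:ss}
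\mathrm{E}^2_{p,q}=\Tor^{R_*}_{p,q}(X_*,Y_*)\Longrightarrow\pi_{p+q}(X\wedge Y),
\end{equation}
with $d^r$ of bidegree $(-r,r-1)$. Its edge homomorphism is the
\emph{product map} $X_*\otimes Y_*\to\pi_*(X\wedge Y)$.
\end{itemize}

Suppose that $X$ is a retract of a finite wedge of suspensions of $R$. Then for
every $Y$ the natural maps
\begin{equation}\label{eqn:proj}
[X,Y]\lra\Hom_{R_*}(X_*,Y_*),\qquad X_*\otimes Y_*\lra\pi_*(X\wedge Y)
\end{equation}
are isomorphisms, since this is true for $X=R$. An invertible $R_*$-module $P$
is finitely generated and projective, so by splitting an idempotent we realize
it as $X_*$ for such an $X$. By~\eqref{eqn:proj}, any $R$-module with homotopy
$P$ is equivalent to $X$, and $[P]\mapsto[X]$ defines a monomorphism
\[
\Phi\colon\Pic(R_*)\lra\Pic(R).
\]
Its image consists of those $[U]$ for which $U_*$ is invertible.

From now on $U$ and $V$ are $R$-modules with a fixed equivalence
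$U\wedge V\simeq R$. We write $uv\in R_*$ for the product of $u\in U_*$ and
$v\in V_*$.

\begin{lem}\label{lem:criterion}
Suppose that the product map $(U_\m)_*\otimes(V_\m)_*\to(R_\m)_*$ is onto for
every maximal ideal $\m\subset R_*$. Then $U_*\otimes V_*\cong R_*$, so $U_*$
is invertible.
\end{lem}
\begin{proof}
Surjectivity is a local property, so $1=u_1v_1+\cdots+u_rv_r$ for some
$u_i\in U_*$ and $v_i\in V_*$. The $u_i$ define a map
$f\colon F=\bigvee_i\Sigma^{|u_i|}R\to U$. The map $f\wedge V\colon F\wedge V\to R$
hits $1$ on homotopy, which means that it has a section. As $-\wedge V$ is an
equivalence of categories, $f$ has a section too. Thus $U$ is a retract of $F$,
and~\eqref{eqn:proj} applies.
\end{proof}

\section{A finiteness lemma}\label{sec:finite}

Invertible modules are finite, because the self-equivalence $-\wedge U$ takes
the compact object $R$ to $U$.

\begin{lem}\label{lem:finite}
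Let $X$ be a finite $R$-module.
\begin{enumerate}
\item[(a)]
If $R_*$ is coherent, for instance Noetherian, then $X_*$ is finitely presented.
\item[(b)]
If $R$ is connective and $X_*\neq0$, then $X$ has a lowest non-zero homotopy
group $X_a$, and this is finitely generated over $R_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Over a coherent ring, finitely presented modules are closed under kernels,
cokernels and extensions. So the claim passes from $R$ to finite cell modules
and their retracts.

(b) Finite cell modules are bounded below, so $a$ exists. Attaching cells in
order of dimension, we may take $X$ to be a cell module with no cells below
dimension $a$. By compactness its identity factors through a finite subcomplex
$Y$. Hence $X_a$ is a quotient of $Y_a$, which is generated by the $a$-cells
of~$Y$.
\end{proof}

\section{The connective case}\label{sec:conn}

\begin{thm}\label{thm:conn}
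If $R$ is connective and $U$ is an invertible $R$-module, then $U_*$ is
invertible.
\end{thm}
\begin{proof}
A maximal ideal $\m$ contains all elements of positive degree, so $R_\m$ is
again connective. By Lemma~\ref{lem:criterion}, we may assume that $R$, and
hence $R_0$, is local, and need only show that the product map is onto.

Let $U_a$ and $V_b$ be the lowest non-zero homotopy groups. The spectral
sequence~\eqref{eqn:ss} for $U\wedge V$ vanishes for $q<a+b$. So $R_j=0$ for
$j<a+b$, and the product gives an isomorphism
\[
U_a\otimes_{R_0}V_b\cong R_{a+b}.
\]
The left side is non-zero, since both factors are finitely generated and so map
onto the residue field of $R_0$. Thus $a+b$ is the lowest degree in which $R_*$
is non-zero, that is, $a+b=0$. Hence the product map hits $1$.
\end{proof}

\begin{rem}\label{rem:bottom}
In \cite[Theorem~6.4]{BR} it is further asserted that, for some $k$, $U_*$
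starts in degree $k$, $V_*$ starts in degree $-k$, and
$U_k\otimes_{R_0}V_{-k}\cong R_0$. This needs $\operatorname{Spec}R_0$ to be
connected, as the module $H\Z\vee\Sigma H\Z$ over $H(\Z\times\Z)$ shows. Under
that hypothesis it follows from the theorem. Indeed, $R_0\otimes U_*$ and
$R_0\otimes V_*$ are mutually inverse graded $R_0$-modules. Their homogeneous
components are projective of constant rank, so they are concentrated in single
degrees $k$ and $-k$. Finally, $R_0\otimes-$ does not change the lowest
non-zero group of a module.
\end{rem}

\section{Residue fields}\label{sec:residue}

Let $\m\subset R_*$ be a maximal ideal and let $\k=R_*/\m$. Every $\k$-module
is free, and $\k$ is simple as an $R_*$-module.

\begin{defn}
A \emph{multiplicative residue field} at $\m$ is a map of $R$-modules
$\eta\colon R\to K$ which induces an isomorphism $\k\cong K_*$, and for which
$\eta\wedge K\colon K\to K\wedge K$ has a retraction $\mu$. We write
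$K_*X=\pi_*(K\wedge X)$.
\end{defn}

The residue fields with a ring spectrum structure used in~\cite[\S7]{BR} are
examples: the unit of an $R$-ring spectrum with homotopy $\k$ is non-zero, so
it generates. Localizing at $\m$ turns a multiplicative residue field for $R$
into one for $R_\m$.

\begin{lem}\label{lem:split}
If $K$ is a multiplicative residue field and $U$ is invertible, then
$K\wedge U\simeq\Sigma^aK$ for some $a\in\Z$.
\end{lem}
\begin{proof}
Every class $z\colon\Sigma^dR\to K\wedge U$ extends along $\Sigma^d\eta$ to the map
\[
\Sigma^dK\xrightarrow{\;K\wedge z\;}K\wedge K\wedge U
\xrightarrow{\;\mu\wedge U\;}K\wedge U.
\]
In particular $\m z=0$, so $K_*U$ is a $\k$-module. Extending the elements of a
basis gives an equivalence $\bigvee_i\Sigma^{d_i}K\simeq K\wedge U$, and
therefore $\bigvee_i\Sigma^{d_i}K\wedge V\simeq K$. No summand here is trivial,
because $V$ is invertible. As $K_*$ is simple, there is exactly one summand.
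\end{proof}

\section{Small global dimension}\label{sec:dim2}

\begin{thm}\label{thm:dim2}
Suppose that $R_*$ has global dimension at most~$2$, and that for every maximal
ideal $\m$ the ring $(R_*)_\m$ is coherent and there is a multiplicative
residue field at $\m$. If $U$ is an invertible $R$-module, then $U_*$ is
invertible.
\end{thm}
\begin{proof}
The hypotheses pass to $R_\m$. By Lemma~\ref{lem:criterion}
and~\eqref{eqn:ss}, it is enough to show that $U_*$ is free when $R$ is local.
Choose an exact sequence $0\to N\to F\to U_*\to0$ with $F$ finitely generated
free and $\k\otimes F\cong\k\otimes U_*$. Then $N$ is finitely presented and
$\k\otimes N\cong\Tor_1^{R_*}(\k,U_*)$. Suppose that $N\neq0$.

The spectral sequence $\Tor^{R_*}_p(\k,U_*)\Rightarrow K_*U$ lies in the
columns $p=0,1,2$, so the column $\k\otimes N\neq0$ survives. The abutment is
simple by Lemma~\ref{lem:split}. Hence nothing else survives, and $N$ is cyclic
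by Nakayama's Lemma.

The annihilator $J$ of a generator of $N$ is a finitely generated second syzygy
of $U_*$, so it is free. It is killed by any non-zero coordinate of that
generator in $F$, so $J=0$. Thus $N$ is free and the column $p=2$ vanishes. But
then the column $\k\otimes U_*\neq0$ survives as well, a contradiction.
\end{proof}

\section{Regular rings}\label{sec:reg}

\begin{assump}\label{assump}
$R$ is local, $R_*$ is Noetherian and concentrated in even degrees, and its
maximal ideal $\m$ is generated by a regular sequence $x_1,\ldots,x_n$.
\end{assump}

We keep this assumption for the next two lemmas. For $y\in R_*$ there is a
cofibre sequence
\begin{equation}\label{eqn:cof}
\Sigma^{|y|}R\xrightarrow{\;y\;}R\xrightarrow{\;\eta_y\;}R/y\lra\Sigma^{|y|+1}R.
\end{equation}
We set $X/(y_1,\ldots,y_r)=R/y_r\wedge\cdots\wedge R/y_1\wedge X$. The maps
$\eta_{y_i}$ give a map to it from $X$. Call a module \emph{even} if its odd
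homotopy groups vanish.

\begin{lem}\label{lem:parity}
Let $X$ be finite and $y_1,\ldots,y_r\in\m$. If $X/(y_1,\ldots,y_r)$ is even,
then $X$ is even and $X_*\to\pi_*(X/(y_1,\ldots,y_r))$ is onto.
\end{lem}
\begin{proof}
By induction it suffices to treat a single element $y$. Consider the exact
sequence
\[
X_{j-|y|}\xrightarrow{\;y\;}X_j\lra(X/y)_j\lra X_{j-|y|-1}.
\]
For odd $j$ it shows that $yX_{\mathrm{odd}}=X_{\mathrm{odd}}$. Since
$X_{\mathrm{odd}}$ is a finitely generated $R_*$-module, it vanishes by
Nakayama's Lemma. For even $j$ the sequence then gives the surjectivity.
\end{proof}

\begin{lem}\label{lem:koszul}
The map $\eta\colon R\to K=R/(x_1,\ldots,x_n)$ is a multiplicative residue field.
\end{lem}
\begin{proof}
As the sequence is regular, $\eta$ induces $\k\cong K_*$, so $K$ is even. Let
$x$ be one of the $x_i$. Applying Lemma~\ref{lem:parity} to the remaining ones
shows that $R/x$ is even. The map $x\colon\Sigma^{|x|}R/x\to R/x$ vanishes on
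the bottom cell, so it factors through an element of $\pi_{2|x|+1}(R/x)=0$.
Smashing~\eqref{eqn:cof} with $R/x$, we conclude that $\eta_x\wedge R/x$ has a
retraction. Up to a permutation of factors, $\eta\wedge K$ is the smash product
of these $n$ maps, so it has a retraction too.
\end{proof}

\begin{thm}\label{thm:reg}
Suppose that $R_\m$ satisfies {\rm Assumption~\ref{assump}} for every maximal
ideal $\m\subset R_*$. If $U$ is an invertible $R$-module, then $U_*$ is
invertible.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:criterion}, we may assume that $R$ is local, and need only
show that the product map is onto. By Lemmas~\ref{lem:split}
and~\ref{lem:koszul}, $K\wedge U\simeq\Sigma^aK$ for some $a$. So
Lemma~\ref{lem:parity} applies to $\Sigma^{-a}U$, and a generator of $K_*U$
lifts to a class $u\colon\Sigma^aR\to U$. On homotopy, $K\wedge u$ is a
non-zero map between simple modules, so $K\wedge u$ is an equivalence.

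In the same way we find $v\in V_*$ for which $K\wedge v$ is an equivalence.
Then $K\wedge u\wedge v$ is an equivalence, so $uv$ acts bijectively on
$K_*=R_*/\m$. Hence $uv$ is a unit.
\end{proof}

\section{Examples}\label{sec:examples}

We collect our results as a statement about Picard groups.

\begin{thm}\label{thm:main}
The homomorphism $\Phi\colon\Pic(R_*)\to\Pic(R)$ is injective for every
commutative $\mathbb{S}$-algebra $R$. It is bijective under the hypotheses of
any one of\/ {\rm Theorems~\ref{thm:conn}, \ref{thm:dim2}} and\/
{\rm\ref{thm:reg}}. If in addition $R$ is local, then every invertible
$R$-module is equivalent to a suspension of $R$.
\end{thm}
\begin{proof}
The first two claims follow from Section~\ref{sec:pic} and the three theorems.
For the last, an invertible module over a local ring $R_*$ is free of rank one.
\end{proof}

Theorem~\ref{thm:conn} with Remark~\ref{rem:bottom} recovers
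\cite[Theorems~5.3 and~6.4]{BR}, and Theorem~\ref{thm:dim2} recovers
\cite[Theorem~7.1]{BR}. Assumption~\ref{assump} holds if $R_*=R_0[u,u^{-1}]$
with $|u|=2$ and $R_0$ Noetherian regular local, whether complete or not, so we
also obtain \cite[Theorems~8.7 and~8.8]{BR}. In particular $\Phi$ is an
isomorphism for
\begin{itemize}
\item
$\mathbb{S}$, $MU$, $MSU$, $MSp$, $MSpin$, $ku$, $ko$, $\mathit{tmf}$, and $HA$
for any commutative ring $A$, by Theorem~\ref{thm:conn};
\item
$KU$, $KO[1/2]$ and the Lubin--Tate spectra $E_n$, by Theorem~\ref{thm:reg}.
\end{itemize}
Some hypothesis on $R$ is needed: by \cite[Example~9.2]{BR}, $KU$ is an
invertible $KO[C_2]$-module whose class is not in the image of $\Phi$.

\end{document}
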